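# New upper bounds for the covering radius of first-order Reed–Muller codes in odd dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let ρ(m) be the covering radius of RM(1,m). Parseval's identity bounds it by β(m) = 2^{m−1} − 2^{m/2−1}, and Hou showed in 1997 that β(m) may be rounded down to an even number. The recent theorem ρ(9) = 242 improves Hou's bound in one dimension. We improve it in infinitely many. For every odd m ≥ 5, β(m) may be rounded down to a multiple of 4, which gives ρ(13) ≤ 4048. It may also be rounded down to a multiple of any power of two not exceeding m^{1/6}/7. Consequently β(m) − ρ(m) is unbounded, and it exceeds a fixed power of m for a positive proportion of odd m.

## 1. Known results and new results

The number ρ(m) is the maximum nonlinearity of a Boolean function in m variables. Put

$$\beta(m)=2^{m-1}-2^{m/2-1},\qquad \gamma(m)=\beta(m)-\rho(m).$$

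Then γ(m) ≥ 0, with equality for even m [5]. For odd m, the best general upper bound is Hou's [6]:

$$\rho(m)\le 2\lfloor \beta(m)/2\rfloor. \tag{1}$$

To my knowledge, (1) has been improved in only two dimensions.

* Mykkeltveit [11] proved ρ(7) = 56.
* Wang, Lou and Wang [13] proved ρ(9) = 242, as did Hou, Sabo and Slaughter [7] and Li [9]. These proofs use the classification of cubic forms in nine variables. The lower bound is due to Kavut and Yücel [8].

These results do not give γ(m) > 3 for any m. In the other direction, Schmidt [12] proved γ(m) = o(2^{m/2}).

We prove the following.

**Theorem 1.** For every odd m ≥ 5,
$$\rho(m)\le 4\lfloor\beta(m)/4\rfloor .$$

This improves (1) exactly when ⌊2^{m/2}⌋ mod 8 is less than 4. That happens infinitely often, because √2 has infinitely many binary digits equal to 0. The case m = 7 is Mykkeltveit's theorem. The first new cases are:

| m | 13 | 17 | 21 | 23 |
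|---|---|---|---|---|
| bound (1) | 4050 | 65354 | 1047850 | 4192854 |
| Theorem 1 | 4048 | 65352 | 1047848 | 4192852 |

**Theorem 2.** Let Q be a power of two. For every odd m ≥ (7Q)^6,
$$\rho(m)\le Q\lfloor\beta(m)/Q\rfloor .$$

**Theorem 3.**

(a) There are infinitely many odd m with γ(m) > m^{1/6}/30.

(b) For 0 < α < 1/6, the odd m with γ(m) > m^α have lower density at least 1/2 − 3α among the odd integers.

The proofs use no classification and no computer search. They give nothing new for m = 11, 15 or 19, and they do not show that γ(m) → ∞ along all odd m.

The starting point, also used in [7, 9, 13], is that the 2-adic residues of a Walsh transform are polynomials of low degree. We show that a quadratic residue of high rank forces an integer-valued function to spread over many values (Section 3). A nearly flat spectrum cannot spread in this way. It follows that such a spectrum is constant modulo a large power of two on a subspace of small codimension (Section 6).

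## 2. Preliminaries

Put N = 2^m. Averages **E** and probabilities are uniform. For F: 𝔽₂^m → ℤ let

$$W(a)=\sum_x F(x)(-1)^{a\cdot x},\qquad M=\max_a|W(a)|.$$

Then **E**W² = ΣF(x)². Also ρ(m) is the maximum of (N − M)/2 over all F with values ±1.

The *Fourier coefficients* of a function on an affine space over 𝔽₂ are its coefficients in the basis of characters. Changing the origin changes only their signs. Thus the Fourier coefficients of W are the numbers F(x).

Write Δ_hY(a) = Y(a+h) − Y(a). An *n-th difference* is a composition of n such operators. We use three standard facts.

**(F1)** If Y has integer Fourier coefficients, its n-th differences are divisible by 2^n, because Δ_h multiplies each character by 0 or −2. Integrality of the coefficients is preserved by composition with affine maps. If all values of F are odd and 0 ≤ n < m, the n-th differences of W are divisible by 2^{n+1}, because an even number of characters survive.

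**(F2)** A Boolean function has degree at most d if and only if its (d+1)-th differences vanish. If such a function is nonzero, it equals 1 with probability at least 2^{−d}.

**(F3)** Let q have degree at most 2, and let its polar form (h,h′) ↦ Δ_hΔ_{h′}q have rank 2t. Then (−1)^q has 4^t nonzero Fourier coefficients, each equal to ±2^{−t}. In odd dimension there is v ≠ 0 with Δ_v q constant.

## 3. An anti-concentration lemma

Call an integer-valued function Z on an affine space over 𝔽₂ *admissible* if, for every k ≥ 3, its k-th differences are divisible by 2^{⌊k/2⌋}. Then Z mod 2 has degree at most 2. The *rank* of Z is the rank of its polar form.

Define
$$P_\ell(t)=4^{-t}\sum_{i=0}^{t-\ell-1}\binom{2t+1}{i}.$$

Consider the random walk with steps −1, 0, 1 of probabilities 1/4, 1/2, 1/4. By the reflection principle, P_ℓ(t) is the probability that this walk, started at ℓ, reaches −1 within t steps. In particular P_ℓ(t) is nondecreasing in t.

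**Lemma 4.** Let Z be admissible of rank at least 2t.

(a) Each integer is taken by Z with probability at most $4^{-t}\binom{2t+1}{t}\le 2/\sqrt{\pi(t+1)}$.

(b) If t ≥ 3, then Z lies outside any two consecutive classes modulo 4 with probability at least 1/8.

(c) Z avoids any four integers that are distinct modulo 4 with probability at least P₃(t).

(d) If t ≥ 9, then Z lies outside any four consecutive classes modulo 8 with probability greater than 1/16.

*Proof.* Choose a subspace of dimension 2t on which the polar form is nondegenerate. It suffices to treat each of its cosets. So assume that the domain is {0,1}^{2t} and that

$$Z\equiv x_1y_1+\dots+x_ty_t+\text{(affine)}\pmod 2 .$$

Let A_t = 𝔽₂[x₁,y₁,…,x_t,y_t]/(x_i², y_i²). Let e_k ∈ A_t be the k-th elementary symmetric polynomial in x₁y₁,…,x_ty_t.

*Step 1. The function $\binom Zk$ mod 2 has degree at most 2k, and its part of degree 2k is e_k.*

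Write Z = Σ c_I X^I as an integer multilinear polynomial. Each c_I is a value of an |I|-th difference. For a formal variable s,

$$(1+s)^Z=\prod_I\Bigl(1+X^I\bigl((1+s)^{c_I}-1\bigr)\Bigr).$$

For c_I ≠ 0, let v be its 2-adic valuation. Modulo 2, the series (1+s)^{c_I} − 1 begins with $s^{2^v}$. Admissibility gives |I| ≤ 2·2^v, with equality only when |I| = 2 and c_I is odd. Comparing coefficients of s^k proves the claim.

*Step 2. Let S ⊆ {0,1}^{2t}. Suppose that, for each k in a set K, some polynomial e_k + (terms of degree below 2k) vanishes on S. Then |S| ≤ dim A_t/(e_k : k ∈ K).*

Choose monomials forming a basis of this graded quotient. On S, every monomial equals a combination of basis monomials plus terms of lower degree. By induction on the degree, the basis monomials span all functions S → 𝔽₂.

*Step 3. The number d(t,ℓ) = dim A_t/(e_k : k > ℓ) is at most 4^t(1 − P_ℓ(t)).*

We have d(t,−1) = 0, and d(0,ℓ) = 1 for ℓ ≥ 0. Let t ≥ 1 and ℓ ≥ 0. Put z = x_ty_t, and let e′_k denote the corresponding elements of A_{t−1}. Then

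$$e_k=e'_k+ze'_{k-1},\qquad e'_k=e_k+ze_{k-1}.$$

As an A_{t−1}-module, the quotient is generated by 1, x_t, y_t and z. The identities show that:

* 1 is annihilated by e′_k for k > ℓ+1;
* x_t and y_t are annihilated by e′_k for k > ℓ;
* modulo the submodule generated by 1, z is annihilated by e′_k for k > ℓ−1.

Hence
$$d(t,\ell)\le d(t-1,\ell+1)+2d(t-1,\ell)+d(t-1,\ell-1).$$
The random walk shows that 4^t(1 − P_ℓ(t)) satisfies this recursion with equality and has the same boundary values. This proves Step 3. (These quotients are variants of Tanisaki's rings for two-row partitions.)

*Step 4.* Adding a constant preserves admissibility. So in (a), (b) and (d) we may assume that the values or classes start at 0.

(a) Where Z = 0, every $\binom Zk$ with k ≥ 1 vanishes. Steps 1–3 bound the probability by
$$1-P_0(t)=4^{-t}\binom{2t+1}{t}=2\cdot4^{-t-1}\binom{2t+2}{t+1}\le\frac{2}{\sqrt{\pi(t+1)}}.$$

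(b) Take t = 3. Where Z ≡ 0, 1 (mod 4), both $\binom Z2$ and $\binom Z3$ are even. Also e_k = 0 for k > 3. So the complement has probability at least P₁(3) = 1/8.

(c) The functions $\binom z0,\dots,\binom z3$ mod 2 span all 𝔽₂-valued functions on the four integers. For each k ≥ 4, therefore, $\binom zk$ plus some combination of them vanishes modulo 2 on these integers. Apply Steps 1–3 with ℓ = 3.

(d) Take t = 9. Where Z ≡ 0, 1, 2, 3 (mod 8), $\binom Zk$ is even for 4 ≤ k ≤ 7. The ideal (e₈,e₉) lies in degrees at least 16, so its dimension is at most 153 + 18 + 1 = 172. The complement thus has at least 4⁹P₃(9) − 172 = 16664 − 172 points. This exceeds 4⁹/16 = 16384. ∎

## 4. Proof of Theorem 1

Let B = 8k be the largest multiple of 8 below √N. We must show that M ≥ B+8 whenever F has values ±1. Since W is even, suppose instead that M ≤ B+6.

### 4.1 Reductions

By (F1), W is constant modulo 4. If W ≡ 2 (mod 4), we normalize as in [13]. The function ℓ = (W−2)/4 mod 2 is affine, and (−1)^ℓW is the transform of a translate of ±F. So we may assume W ≡ 2 (mod 8), whence −B−6 ≤ W ≤ B+2. Now add 2 to F(0), which adds 2 to W.

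In all cases we obtain an odd-valued F with

$$4\mid W,\qquad |W|\le B+4,\qquad \mathbf E W^2\ge N>B^2. \tag{2}$$

Its values are ±1, except that F(0) may be 3 when W ≡ 4 (mod 8) everywhere. For m = 5 we have B = 0 and (2) is impossible. So m ≥ 7 and B ≥ 8.

The function W/4 mod 2 is affine. It is not zero, since otherwise |W| ≤ B. In each of the two remaining cases we shall first obtain

$$N<B^2+4B+32. \tag{3}$$

We record its consequences now. Both N and B²+4B are multiples of 32, so (3) gives √N < B+2. For m = 7, 9, …, 29, the values of ⌊√N⌋ are

11, 22, 45, 90, 181, 362, 724, 1448, 2896, 5792, 11585, 23170.

So (3) implies

$$m\ge31\quad\text{or}\quad (m,k)\in\{(21,181),(23,362),(25,724),(27,1448)\}. \tag{4}$$

Next, N − B² = 64(2^{m−6} − k²), and the squares modulo 32 are 0, 1, 4, 9, 16, 17, 25. So (3) also implies

$$B\ge1448,\qquad \sqrt N<B+2,\qquad N-B^2\ge448. \tag{5}$$

### 4.2 The function W/4 mod 2 is nonconstant

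Let H₀ and H₁ be the parallel hyperplanes on which W ≡ 0 and W ≡ 4 (mod 8), respectively. Then 2N ≤ B² + (B+4)², which gives (3).

The function W₁ = W − 4·1_{H₁} has odd Fourier coefficients. By (F1), q = (W₁−B)/8 mod 2 has degree at most 2. Its restrictions to H₀ and H₁ have the same polar form, say of rank 2t. Put

$$G=(-1)^q,\qquad w=\Pr_{H_0}(q=1),\qquad X=\mathbf E_{H_1}GW .$$

On H₀ we have |W| ≤ B, and |W| ≤ B−8 where q = 1. On H₁ we have W − 4G ≡ B (mod 16), so |W−4G| ≤ B. Averaging W² over the two hyperplanes gives

$$2N\le 2B^2-(16B-64)w+8X-16 .$$

Since N > B²,

$$(2B-8)w<X-2. \tag{6}$$

The Fourier coefficients of W on H₁ lie in {0, ±2}. By Parseval, at most (B+4)²/4 of them are nonzero. So (F3) gives

$$X\le\min\{2^{t+1},\ 2^{-t-1}(B+4)^2\}.$$

Use the first bound if t ≤ (m−3)/2 and the second if t = (m−1)/2. With (5), both give X ≤ 0.72B.

There are now three possibilities.

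* If w = 0, then t = 0 and X ≤ 2.
* If w > 0 and t ≤ 1, then w ≥ 1/4 and X ≤ 4.
* If t ≥ 2, then w ≥ 3/8 by (F3), and X ≤ 0.72B.

Each contradicts (6).

### 4.3 W ≡ 4 (mod 8) everywhere

By (F1), Z = (W−4)/8 is admissible. Let its rank be 2t, and put

$$G=(-1)^{Z-k},\qquad Y=GW-4,\qquad X=\mathbf E\,GW.$$

Then Y ≡ B (mod 16), so |Y| ≤ B. Therefore

$$0\le\sigma:=\mathbf E(B^2-Y^2)\le 8X-16-(N-B^2). \tag{7}$$

Since m is odd, there are v ≠ 0 and a sign ε with G(a+v) = εG(a) for all a. By Parseval,

$$\mathbf E(\Delta_vY)^2=4\sum_{(-1)^{v\cdot x}=-\varepsilon}F(x)^2\ge2N .$$

For y, y′ ∈ [−B,B] we have (y−y′)² ≤ 2B(2B−y−y′). Hence **E**Y ≤ B − N/(2B) < B/2, that is, X < B/2 + 4. With (7), this proves (3), and hence (4) and (5).

By (F3) we also have X ≤ 2^t + 2. So (5) and (7) give

$$\sigma<4B-432,\qquad \sigma\le 8\cdot2^t-448. \tag{8}$$

In particular t ≥ 6.

Let τ be the probability that Z ∉ {k, k−1, −k, −k−1}. At such points |Y| ≤ B−16, so τ ≤ σ/(32B−256). Using (8), √N < B+2 and 2^t < √N, we obtain

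$$\tau<\frac18,\qquad \tau\le\frac{2^t-56}{4(B-8)}\le 2^{\,t-m/2-2}. \tag{9}$$

If k is even, the four values lie in two consecutive classes modulo 4, and Lemma 4(b) contradicts (9).

So k is odd. The four values are then distinct modulo 4, and τ ≥ P₃(t) by Lemma 4(c). We have

$$P_3(6)=\frac{92}{4^6}>2^{-11/2},\qquad P_3(8)=\frac{3214}{4^8}>2^{-9/2},\qquad P_3(14)=\frac{36519556}{4^{14}}>\frac18 .$$

By (9), the first inequality excludes m − 2t ≥ 7. Since m ≥ 21, it follows that t ≥ 8, and the second excludes m − 2t = 5. Thus t ≥ (m−3)/2, and the third excludes m ≥ 31. By (4), only m = 21 and k = 181 remain, with t ≥ 9.

In that case |Y| ≥ B−16 implies 178 ≤ Z ≤ 181 or −182 ≤ Z ≤ −179. Either way Z ≡ 2, 3, 4 or 5 (mod 8). By Lemma 4(d), |Y| ≤ B−32 with probability greater than 1/16. Hence σ > (64B−1024)/16 = 4B−64, contradicting (8). This proves Theorem 1. ∎

## 5. Multilinear forms with contractions of low rank

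The next lemma reduces residues of any degree to the quadratic case. Its Schur complement argument goes back to Flanders [3]; compare [1] for trilinear forms. Multiplicities are used to compare ranks in a similar way in [10].

We use the multiplicity Schwartz–Zippel lemma [2]: if P is a nonzero polynomial of degree at most R in d variables over a field, and S is a finite subset of the field, then the average order of vanishing of P on S^d is at most R/|S|.

**Lemma 5.** Let T be a symmetric n-linear form on 𝔽₂^d, with n ≥ 2. Let r be the average rank of the bilinear form T(u₁,…,u_{n−2},·,·) over all u_i ∈ 𝔽₂^d. Then T vanishes identically on a subspace of codimension at most 2^{n−2}r.

*Proof.* Take the coordinates of u₁,…,u_{n−2} to be independent indeterminates, generating a field K over 𝔽₂. Let R be the rank of A = T(u₁,…,u_{n−2},·,·) over K. Let U ⊆ K^d be its radical.

*Step 1: R ≤ 2^{n−2}r.* A nonzero R×R minor of A has degree R in the coordinates of u₁. It vanishes to order at least R − R′ at any value of u₁ where the rank is R′. By the quoted lemma with S = 𝔽₂, specializing u₁ at random leaves average rank at least R/2. Repeat for u₂,…,u_{n−2}.

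*Step 2: T vanishes on U.* We prove by induction on k, for 1 ≤ k ≤ n−1, that

$$T\bigl(v_1,\dots,v_k,w,(u_i)_{i\in I}\bigr)=0 \tag{10}$$

for all v_j ∈ U, all w ∈ K^d and all I ⊆ {1,…,n−2} of size n−1−k. The case k = 1 is the definition of U.

Assume (10) up to k, where k ≤ n−2. To prove it for k+1, we may relabel so that I = {k+1,…,n−2}. With new indeterminates t₁,…,t_k, put

$$A(t)=T(u_1+t_1v_1,\dots,u_{k-1}+t_{k-1}v_{k-1},\,u_k+t_kw,\,u_{k+1},\dots,u_{n-2},\,\cdot\,,\,\cdot\,).$$

The minors of order R+1 of A vanish as polynomials, so A(t) has rank at most R. Relative to a decomposition K^d = U′ ⊕ U, write

$$A(t)=\begin{pmatrix}P&C\\ C^{\mathsf T}&S\end{pmatrix}.$$

The block P is invertible at t = 0. Hence $S=C^{\mathsf T}P^{-1}C$ over K[[t₁,…,t_k]].

By the induction hypothesis, C vanishes when t_k = 0. So t_k² divides S. But S has degree at most one in t_k, so S = 0. The coefficient of t₁⋯t_k in S gives (10) for k+1. The case k = n−1 of (10) proves Step 2.

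*Step 3: descent.* For any field L, a subspace of L(t)^d of dimension e meets L[t]^d in a direct summand of rank e. Setting t = 0 gives a subspace of L^d of dimension e. If T vanishes on the first subspace, it vanishes on the second. Removing the indeterminates of K one at a time yields a subspace of 𝔽₂^d of codimension R on which T vanishes. ∎

## 6. Nearly flat spectra are constant modulo 2^J on large subspaces

**Proposition 6.** Let F have values ±1, and suppose M ≤ √N + δ with δ ≥ 1. For every integer J ≥ 2 there is an affine subspace Ω of codimension at most 11δ²16^J such that **E**_Ω W² ≥ N and W is constant modulo 2^J on Ω.

*Proof.* Start with Ω = 𝔽₂^m. We shrink Ω repeatedly, keeping **E**_Ω W² ≥ N.

Let μ(n) be the least 2-adic valuation of a value of an n-th difference of W restricted to Ω, allowing μ(n) = ∞. By (F1), μ(n) ≥ n. Shrinking Ω never decreases any μ(n).

Suppose W is not constant modulo 2^J on Ω, so that μ(1) ≤ J−1. Let n be the **largest** positive integer minimizing 2μ(n) − n. Then

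$$2\mu(n)-n\le2J-3,\qquad \mu(n+k)\ge\mu(n)+\frac{k+1}2\quad(k\ge1). \tag{11}$$

If n ≥ 2, minimality and integrality also give μ(n−1) ≥ μ(n).

On the direction space of Ω define

$$T(h_1,\dots,h_n)=2^{-\mu(n)}\Delta_{h_1}\cdots\Delta_{h_n}W(a)\bmod 2 .$$

Since μ(n+1) > μ(n), this does not depend on a ∈ Ω. It is symmetric. It is multilinear because Δ_{h+h′} = Δ_h + Δ_{h′} + Δ_hΔ_{h′}.

**Claim.** T vanishes on a subspace of codimension at most 470δ²4^n.

For n = 1, take the kernel. Let n ≥ 2 and p = 2^{n−2}. For u = (u₁,…,u_{n−2}), write Δ_u for the corresponding (n−2)-th difference. Let y be a most frequent value of Δ_uW on Ω, and let η_u be its probability. Put

$$Z=2^{-\mu(n)}(\Delta_uW-y).$$

This is integer-valued because μ(n−1) ≥ μ(n). For k ≥ 3, (11) shows that its k-th differences have valuation at least (k−1)/2, hence at least ⌊k/2⌋. So Z is admissible. Its polar form is T(u,·,·). By Lemma 4(a),

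$$\operatorname{rank}T(u,\cdot,\cdot)\le 3\eta_u^{-2}. \tag{12}$$

We now bound η_u from below. Write W = G(M−D), where G = ±1 and D = M − |W| ≥ 0. Since MD ≤ M² − W²,

$$\mathbf E_\Omega D\le (M^2-N)/M\le2\delta .$$

Let σ_u² = **E**_Ω(Δ_uG)². By Markov's inequality, with probability at least 1/2 we have both

$$|\Delta_uG|\le2\sigma_u\qquad\text{and}\qquad|\Delta_u(GD)|\le8\delta p .$$

On this event Δ_uG takes at most 4σ_u + 1 values. For each of them, Δ_uW = MΔ_uG − Δ_u(GD) lies in an interval of length 16δp. It also lies in one class modulo 2^{μ(n)} ≥ 4p, which leaves at most 4δ + 1 ≤ 5δ values. Hence

$$\eta_u^{-1}\le10\delta(4\sigma_u+1). \tag{13}$$

On average over h, the operator Δ_h at most doubles the mean square of a function. So **E**_u σ_u² ≤ p, and **E**_u(4σ_u+1)² ≤ 25p. By (12) and (13), the average rank of T(u,·,·) is at most 7500δ²p. Lemma 5 now gives codimension at most 7500δ²p² ≤ 470δ²4^n. This proves the Claim.

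Replace Ω by a coset of this subspace, contained in Ω, on which the mean of W² is at least N. This strictly increases μ(n). So each pair (n, μ(n)) is used at most once.

Put i = 2J−3−n. By (11) and μ(n) ≥ n, we have i ≥ 0, and μ(n) has at most ⌊i/2⌋+1 possible values. The process therefore stops, with total codimension at most

$$470\,\delta^2\,4^{2J-3}\sum_{i\ge0}(\lfloor i/2\rfloor+1)4^{-i}=\frac{470}{45}\,\delta^2\,16^J<11\delta^216^J.\qquad∎$$

## 7. Proofs of Theorems 2 and 3

The next lemma uses the granularity of Fourier coefficients of Boolean functions, in the spirit of [4].

**Lemma 7.** Let Y be a function on an affine space Ω over 𝔽₂ whose Fourier coefficients are integers of absolute value at most H. Suppose |Y| ≤ B = 2^s u, where u is odd and u ≥ 4H. Then **E**(B² − Y²) ≥ u/8.

*Proof.* Suppose not. Then **E**(B − |Y|) < 2^{−s−3}.

Let i be the least valuation of a value of Y − B, and suppose i ≤ s. By (F1) and (F2), (Y−B)/2^i is odd with probability at least 2^{−i}. At those points both B−Y and B+Y have valuation i, so B − |Y| ≥ 2^i. This gives **E**(B−|Y|) ≥ 1, a contradiction.

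So 2^{s+1} divides B − |Y| everywhere, and Pr(|Y| ≠ B) < 2^{−2s−4}.

Let n = 2s+3, let φ: 𝔽₂^n → Ω be a uniformly random affine map, and put g = (Y∘φ)/B. With probability greater than 1/2, all values of g are ±1. In that event its Fourier coefficients lie in B^{−1}ℤ ∩ 2^{−n}ℤ = 2^{−s}ℤ and their squares sum to 1, so Σĝ⁴ ≥ 4^{−s}. Therefore

$$\mathbf E_\varphi\sum\hat g^4>4^{-s}/2 .$$

On the other hand,
$$\sum\hat g^4=\mathbf E_{x,h,h'}\,g(x)g(x+h)g(x+h')g(x+h+h').$$
The vectors h and h′ are linearly dependent with probability at most 3·2^{−n}. When they are independent, the four points map to a uniformly random parallelogram in Ω. The expected product is then the sum of the fourth powers of the Fourier coefficients of Y/B, which is at most (H/B)². Hence

$$\mathbf E_\varphi\sum\hat g^4\le 3\cdot2^{-n}+(H/B)^2\le\Bigl(\frac38+\frac1{16}\Bigr)4^{-s},$$

a contradiction. ∎

**Proposition 8.** Let Q be a power of two and let m ≥ (7Q)^6 be odd. Suppose F has values ±1 and M ≤ √N + 2Q. Then there is an integer B = 2^s u, with u odd and 2^s ≥ 2Q, such that

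$$\sqrt N+2^{-s-5}\le B\le M .$$

*Proof.* Apply Proposition 6 with δ = 2Q and 2^J = 4Q. The resulting Ω has codimension at most c = 11264Q⁶, and m > 10c. The Fourier coefficients of W on Ω are integers of absolute value at most 2^c. In particular |**E**_Ω W| ≤ 2^c.

Write the maximum and minimum of W on Ω as e+B and e−B. They are congruent modulo 4Q, so 2Q divides B and e is an integer. Also B + |e| ≤ M.

Put Y = W − e on Ω. Then |Y| ≤ B and

$$B^2\ge\mathbf E_\Omega Y^2\ge\operatorname{Var}_\Omega W\ge N-4^c. \tag{14}$$

Thus B ≥ √N − 1 and |e| ≤ 2Q+1. So the Fourier coefficients of Y are integers bounded in absolute value by H = 2^{c+1}.

Write B = 2^s u with u odd. Since 4^s ≤ B² < 2N, the number 4^s divides N − B². This difference is nonzero because m is odd. Hence 4^s ≤ |N − B²| ≤ 6Q√N, and

$$u\ge\frac{N^{1/4}}{3\sqrt Q}\ge16\cdot4^c\ge4H .$$

Lemma 7 and (14) give B² − N ≥ u/8 − 4^c ≥ u/16. So B > √N, and B − √N ≥ u/(32B) = 2^{−s−5}. ∎

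**Proof of Theorem 2.** Take F attaining ρ(m). The interval [√N, M] contains a multiple B of 2Q. This is clear if its length exceeds 2Q, and follows from Proposition 8 otherwise. Then

$$\rho(m)=\frac{N-M}2\le\frac{N-B}2\le\beta(m),$$

and (N−B)/2 is a multiple of Q. ∎

**Proof of Theorem 3(a).** Infinitely many p satisfy {2^p√2} < 1/2, where braces denote the fractional part. For large such p, let Q = 2^j be maximal with (7Q)⁶ ≤ 2p, and put m = 2(p+j+1)+1.

Then β(m)/Q is an integer minus 2^p√2, so its fractional part exceeds 1/2. Theorem 2 gives γ(m) > Q/2 > (2p)^{1/6}/28. Since m/(2p) → 1, the claim follows. ∎

**Proof of Theorem 3(b).** Fix θ with 6α < θ < 1, and let x be a large integer. Call k *bad* if x/log x ≤ k ≤ x and γ(2k+1) ≤ (2k+1)^α.

Let Q be the largest power of two with (7Q)⁶ ≤ x/log x, and write 2Q = 2^λ. Then λ ∼ (log₂x)/6.

For bad k, an extremal F in dimension 2k+1 has M − √N = 2γ(2k+1) ≤ 2^{θλ}. Proposition 8 gives s ≥ λ and an odd u such that, with p = k−s,

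$$2^{-2s-5}\le u-2^p\sqrt2\le2^{\theta\lambda-s}<\tfrac12 . \tag{15}$$

Here p ≥ 0, since 2^s ≤ M < 2^{k+1}.

By (15), ⌊2^p√2⌋ = u−1 is even. So the p-th binary digit of √2 is 0. It is followed by a maximal run of L ≥ 1 ones, where L depends only on p and

$$2^{-L-1}<u-2^p\sqrt2<2^{-L}.$$

Put ℓ = min(L, x−p). Comparing with (15), and using s ≤ x−p, gives

$$\max\Bigl(\lambda,\frac{\ell-5}2\Bigr)\le s\le\ell+1+\theta\lambda .$$

The left side is at least θλ + (1−θ)(ℓ−5)/2. So a given p arises from at most (1+θ)ℓ/2 + 5 bad values of k. Moreover ℓ ≥ (1−θ)λ − 1, which tends to infinity with x.

The intervals (p, p+ℓ] belonging to distinct p are disjoint and lie in (0,x]. So their lengths sum to at most x, and there are o(x) of them. The number of bad k is therefore at most ((1+θ)/2 + o(1))x.

The values k < x/log x are negligible. Hence the odd m with γ(m) > m^α have lower density at least (1−θ)/2. Let θ decrease to 6α. ∎
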